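\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fI}{\mathfrak{I}}
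\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}{\overline}
\newcommand{\mt}{\varnothing}
\newcommand{\AD}{A(\mathbb{D})}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

\title[Dilations for arbitrary endomorphisms]{Dilations and C*-envelopes for arbitrary endomorphisms of the non-commutative disc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be any unital completely contractive endomorphism of the non-commutative disc algebra $\fA_n$, $1\le n<\infty$. We dilate every covariant representation to one in which $\alpha$ is implemented by an isometry, and we determine the C*-envelope of $\fA_n\times_\alpha\bZ^+$. For $n\ge2$, the envelope is exact only when $\alpha$ is an automorphism or evaluation at a point of the unit sphere. For the opposite covariance relation, we identify the envelope as a Cuntz--Pimsner algebra, for every endomorphism of every unital tensor algebra.
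\end{abstract}

\maketitle

\section{Introduction}

This paper is about the semicrossed product $\fA_n\times_\alpha\bZ^+$ of the non-commutative disc algebra by an arbitrary completely contractive endomorphism $\alpha$. Such an endomorphism sends the row $L$ of generators to a row contraction $B$ over $\fA_n$. The semicrossed product is the universal operator algebra of a row contraction $T$ and a contraction $K$ satisfying $T_iK=KB_i(T)$. When $\alpha$ is an isometric automorphism, Davidson and Katsoulis \cite{DK1} proved that $(T,K)$ dilates to a Cuntz family and a unitary, so that the C*-envelope is $\O_n\times_\alpha\bZ$. We find the C*-envelope with no hypothesis on $\alpha$.

The first step is to show that $K$ always dilates to an isometry. This holds for all tensor algebras (Theorem~\ref{T:dil}). For $n\ge2$, we then construct covariant representations, called towers, from a freely chosen sequence of isometries. Unless $\alpha$ is an automorphism, the C*-envelope is generated either by all towers or by the towers with $TT^*=I$, and a condition on the extensions of $L$ decides between the two (Theorem~\ref{T:left}). Towers need not be maximal representations, and the main difficulty is to show that they still extend to the C*-envelope. We do this by a perturbation argument.

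The answer differs sharply from the automorphic one. The envelope is almost never exact. The row $T$ need not dilate to a Cuntz family, even for the completely isometric endomorphism $L_i\mapsto L_i^2$. We give generators and relations when $B$ is a row isometry, when $\|B\|<1$, and when $1$ is a limit point of the spectrum of $BB^*$ in $\O_n$. For the other endomorphisms we have the description by towers, but no general presentation.

The theorem of \cite{DK1} can equally be stated for the relation $KT_i=B_i(T)K$, but for endomorphisms this relation gives a different algebra. We compute its C*-envelope for every endomorphism of every tensor algebra (Theorem~\ref{T:right}). Taking adjoints then settles the original problem for $n=1$. For example, every symbol of norm less than one yields $\O_2$. We do not determine the envelope for the first relation over general tensor algebras.

The result of \cite{DK1} was extended to automorphisms of tensor algebras by Kakariadis and Katsoulis \cite{KaK} and by Davidson and Katsoulis \cite{DK2}; see the survey \cite{DFK}. Those papers also study endomorphisms that extend to $*$-endomorphisms of the C*-envelope. For the disc algebra these are given by finite Blaschke products, and the envelope was found in \cite{DK3}. Ghosh and Sau \cite{GS} recently gave a constructive treatment of the dilation theory for such inner symbols. For $2\le n<\infty$, however, only automorphisms of $\fA_n$ extend to $\O_n$ (Lemma~\ref{L:coiso}). We know of no earlier computation of the envelope for endomorphisms of these algebras that do not extend.

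Some restriction on the algebra is needed. As observed in \cite{DK1}, the failure of von Neumann's inequality in three variables obstructs dilation even for the identity map of the bidisc algebra.

\section{Preliminaries}

Algebras are unital. Representations and endomorphisms are unital and completely contractive, and automorphisms are completely isometric. For a contraction $C$, put $D_C=(I-C^*C)^{1/2}$.

A representation $\sigma$ on $\K\supset\H$ is a \textit{dilation} of $\rho$ if $P_\H\sigma(\cdot)|_\H=\rho$. By Sarason's lemma, $\H$ is then semi-invariant. We call $\sigma$ an \textit{extension} if $\H$ is invariant, a \textit{co-extension} if $\H$ is co-invariant, and \textit{trivial} if $\H$ is reducing. A representation is \textit{maximal} if all its dilations are trivial. Every representation has a maximal dilation, and maximal representations extend to $*$-representations of the C*-envelope \cite{DMc}. Every representation also extends to a unital completely positive (u.c.p.) map on the C*-envelope \cite{Arv}.

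Let $E$ be a C*-correspondence over $\fC$ with unital left action. Its tensor algebra $\A=\T_E^+$ lies in the Toeplitz algebra $\T_E$, and
\[
 \T_E=\ol{\operatorname{span}}\,\A\A^*,\qquad \A^*\A\subset\ol{\A+\A^*}.
\]
We use the following results of Muhly and Solel \cite{MS}. A representation of $\A$ on $\H$ amounts to a $*$-representation of $\fC$ and a $\fC$-linear contraction $T:E\otimes\H\to\H$. It is called \textit{isometric} if $T$ is an isometry, which happens exactly when it extends to a $*$-representation of $\T_E$. Every representation has a unique minimal isometric co-extension, and this is a direct summand of any other isometric co-extension. Finally, there is commutant lifting: a contractive intertwiner $Z:\M\to\N$ lifts to a contractive intertwiner $\hat Z$ of any isometric co-extensions, with $P_\N\hat Z=ZP_\M$. By Katsoulis and Kribs \cite{KK}, $\cenv(\A)$ is the Cuntz--Pimsner algebra $\O_E$ of \cite{Kat}.

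The case $E=\bC^n$ gives Popescu's algebra $\fA_n$ \cite{Pop1}. It is generated by the creation operators $L=[L_1\ \dots\ L_n]$ on the Fock space $\F$, whose basis $\{\xi_w\}$ is indexed by words. Here $\T_E=\E_n$ contains the compact operators $\fK$, and $\E_n/\fK=\O_n$. For $n=1$ we get the disc algebra, and $\O_1=\mathrm C(\mathbb T)$. The representations of $\fA_n$ are the maps $a\mapsto a(T)$ for row contractions $T:\H^n\to\H$. A \textit{Cuntz family} is a row which is unitary.

\begin{defn}
Let $\alpha$ be an endomorphism of $\A$. A representation $\pi$ and a contraction $K$ form a \textit{covariant pair} if
\[ \pi(a)K=K\pi(\alpha(a))\quad\text{for all } a\in\A, \]
and a \textit{right covariant pair} if $K\pi(a)=\pi(\alpha(a))K$ for all $a\in\A$. The universal operator algebras for these pairs are $\A\times_\alpha\bZ^+$ and $\A\times^r_\alpha\bZ^+$. In both, the universal contraction is denoted by $k$.
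\end{defn}

If $\alpha$ is an automorphism, then $\A\times_\alpha\bZ^+=\A\times^r_{\alpha^{-1}}\bZ^+$. For $\A=\fA_n$ we always write $B=[B_1\ \dots\ B_n]$, where $B_i=\alpha(L_i)$. Covariance then reads $TK^{(n)}=KB(T)$.

\begin{defn}
An extension $T'$ of a row contraction $T$ on $\H$ is \textit{$\alpha$-split} if $\H$ reduces each $B_i(T')$. We say that $\alpha$ is \textit{degenerate} if $L$ has a non-trivial $\alpha$-split extension.
\end{defn}

Since $I-LL^*$ is the projection onto $\bC\xi_\mt$, an extension of $L$ to $\F\oplus\K$ has the form
\begin{equation}\label{E:extL}
 L_i'=\begin{bmatrix}L_i&\xi_\mt z_i\\0&Y_i\end{bmatrix},
\end{equation}
where the $z_i$ are linear functionals on $\K$. This makes the condition easy to test in examples.

\begin{eg}\label{Ex:nondeg}
Let $B_i=rL_i^m$, where $0<r\le1$ and $m\ge1$. The corner of $B_i(L')$ is $r\sum_{l<m}L_i^l\xi_\mt z_iY_i^{m-1-l}$, which vanishes only if $z_i=0$. So $\alpha$ is non-degenerate.
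\end{eg}

\begin{eg}
Let $n\ge2$ and $B_i=L_iL_1$. Taking $\K=\bC$, $Y=0$ and $z_i=\delta_{i2}$ shows that $\alpha$ is degenerate.
\end{eg}

\begin{eg}
If $B=c$ is a scalar row, then $\alpha(a)=a(c)I$. Every extension is $\alpha$-split, so $\alpha$ is degenerate. When $\|c\|=1$, we call $\alpha$ a \textit{boundary evaluation}.
\end{eg}

\section{Isometric Covariant Representations}

In this section we prove the dilation theorem on which the rest depends.

\begin{thm}\label{T:dil}
Let $\alpha$ be an endomorphism of a tensor algebra $\A$.
\begin{itemize}
\item[(i)] If $(\pi,K)$ is a maximal representation of $\A\times_\alpha\bZ^+$, then $K$ is an isometry.
\item[(ii)] If $(\pi,K)$ is a maximal representation of $\A\times^r_\alpha\bZ^+$, then $\pi$ is isometric and $K$ is a co-isometry.
\end{itemize}
Hence every covariant or right covariant pair dilates to a pair of the corresponding form.
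\end{thm}

We need a formula for extensions. Let $C:E\otimes\M\to\M$ be a representation, and let $\G$ carry a $*$-representation of $\fC$. Put $\Delta=D_{C^*}\oplus I_\G$. For a $\fC$-linear contraction $U:E\otimes\G\to\M\oplus\G$, define
\begin{equation}\label{E:ext}
 T=\begin{bmatrix}C&\Delta U\end{bmatrix}:(E\otimes\M)\oplus(E\otimes\G)\to\M\oplus\G .
\end{equation}
Then
\begin{equation}\label{E:def}
 I-TT^*=\Delta(I-UU^*)\Delta ,
\end{equation}
so $T$ is an extension of $C$. When $\A=\fA_n$, Douglas's factorization lemma shows that every extension has this form for a unique $U$ with range in $\ol{\ran\Delta}$. We call the extension \textit{tight} if this $U$ is an isometry.

\begin{lem}\label{L:tight}
An extension $T$ of a row contraction $C$ on $\M$ is tight if and only if $D_T\M^n$ is dense in $\ran D_T$.
\end{lem}

\begin{proof}
Let $h\in\M^n$ and $g\in\G^n$, and put $m=P_\M Ug\in\ol{\ran D_{C^*}}$. Since $\sm{C&D_{C^*}\\D_C&-C^*}$ is unitary,
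\[ \|D_T(h\oplus g)\|^2=\|D_Ch-C^*m\|^2+\|D_Ug\|^2 . \]
Now $C^*m\in\ol{\ran D_C}$, because $C^*D_{C^*}=D_CC^*$. So the distance from $D_Tg$ to $D_T\M^n$ is $\|D_Ug\|$.
\end{proof}

The next proof compares defect operators in the manner familiar from Ando's theorem.

\begin{lem}\label{L:factor}
Let $C$ and $R$ be representations of $\A$ on $\M$ and $\N$, and let $Z:\M\to\N$ be a contractive intertwiner. Then there are an extension $T$ of $C$ on $\H\supset\M$ and a co-isometric intertwiner $Q:\H\to\N$ with $Q|_\M=Z$. If $\A=\fA_n$, we may take $T$ to be tight, with $TT^*=I$ in case $RR^*=I$.
\end{lem}

\begin{proof}
Take $\G=\N$ and $Q=[Z\ \ D_{Z^*}]$. Since $C^*Z^*=(I\otimes Z^*)R^*$, for $y\in\N$ we have
\[
 \|\Delta Q^*y\|^2=\|y\|^2-\|C^*Z^*y\|^2=\|(I\otimes D_{Z^*})R^*y\|^2+\|D_{R^*}y\|^2 .
\]
Hence $\Gamma\Delta Q^*y=(I\otimes D_{Z^*})R^*y$ defines a $\fC$-linear contraction $\Gamma$ on $\ol{\ran\Delta Q^*}$. It is isometric if $RR^*=I$. Let $U^*$ be any $\fC$-linear contraction extending $\Gamma$, such as the extension by zero. Then \eqref{E:ext} gives
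\[ T^*Q^*y=C^*Z^*y\oplus U^*\Delta Q^*y=(I\otimes Q^*)R^*y , \]
so $Q$ is an intertwiner.

When $\A=\fA_n$, enlarge $\G$ so that $\dim(\G\ominus\N)$ is infinite and at least $\dim(\M\oplus\N)$. Extend $Q$ by zero. The complements of the domain of $\Gamma$ in $\ol{\ran\Delta}$ and of its range in $\G^n$ now both have dimension $\dim\G^n$. So $\Gamma$ extends to a co-isometry $[\Gamma\ \ D_{\Gamma^*}W]$ from $\ol{\ran\Delta}$ onto $\G^n$, with $W$ unitary. If $\Gamma$ is isometric, it extends to a unitary. Let $U$ be the adjoint of this extension. Then $T$ is tight, and in the second case $TT^*=I$ by \eqref{E:def}.
\end{proof}

Taking $\N=0$, we see that every row contraction has a tight co-isometric extension. By Lemma~\ref{L:tight}, every row isometry therefore extends to a Cuntz family.

\begin{proof}[Proof of Theorem~\ref{T:dil}]
(i) The operator $K$ intertwines $\pi\alpha$ with $\pi$. By Lemma~\ref{L:factor} there is a representation $\sigma$ and a factorization $K=QJ$, where $J$ is an isometry, $Q$ is a co-isometry, $\sigma(a)J=J\pi(\alpha(a))$ and $\pi(a)Q=Q\sigma(a)$. Put $K'=JQ$. Then
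\[ \sigma(a)K'=J\pi(\alpha(a))Q=K'\sigma(\alpha(a))\quad\text{and}\quad QK'=KQ . \]
So $(\sigma,K')$ is a co-extension of $(\pi,K)$, with embedding $Q^*$. Maximality gives $K'Q^*=Q^*K$, that is, $J=Q^*K$. Hence $K$ is an isometry.

(ii) This time factor $K=QJ$ with $\sigma(a)J=J\pi(a)$ and $\pi(\alpha(a))Q=Q\sigma(a)$. Then $(\sigma,JQ)$ is a right covariant extension of $(\pi,K)$, with embedding $J$. Maximality gives $Q=J^*(JQ)=KJ^*$, so $KK^*=I$.

Next let $\hat\pi$ be an isometric co-extension of $\pi$ on $\hat\H$, and let $\tau$ be an isometric co-extension of $\hat\pi\alpha$. Then $\tau$ also co-extends $\pi\alpha$. Lift $K$ to a contraction $\hat K$ intertwining $\hat\pi$ with $\tau$. The pair $(\hat\pi,P_{\hat\H}\hat K)$ is a right covariant co-extension of $(\pi,K)$. Thus $\pi$ is a direct summand of $\hat\pi$, and so is isometric.
\end{proof}

\section{Towers and the C*-envelope of $\fA_n\times_\alpha\bZ^+$}

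Theorem~\ref{T:dil}(i) says nothing about the row $T$, and we now turn to it. In this section $2\le n<\infty$. Write $\fE=\cenv(\fA_n\times_\alpha\bZ^+)$, with generators $t=[t_1\ \dots\ t_n]$ and $k$. We know that $k^*k=1$.

Take Hilbert spaces $\G_j$ for $j\ge0$, put $\H_j=\G_0\oplus\dots\oplus\G_j$, and take contractions $U_j:\G_j^n\to\H_j$. Following \eqref{E:ext}, define row contractions $T^{[j]}$ on $\H_j$ by $T^{[0]}=U_0$ and
\[
 T^{[j]}=\begin{bmatrix}B(T^{[j-1]})&\Delta_jU_j\end{bmatrix},\qquad
 \Delta_j=D_{B(T^{[j-1]})^*}\oplus I_{\G_j}.
\]
We set $\H_{-1}=0$ and $\Delta_0=I$. On the external direct sum $\H=\bigoplus_j\H_j$, let $T=\bigoplus_jT^{[j]}$, and let $K$ map each level $\H_{j-1}$ into the next level $\H_j$ by inclusion. Then $(T,K)$ is covariant, $K$ is an isometry, and the part of $\ker K^*$ at level $j$ is $\G_j$.

\begin{defn}
Such a pair is a \textit{chain}. It is a \textit{tower} if each $U_j$ is an isometry with range in $\ol{\ran\Delta_j}$. A tower is \textit{admissible} if either $\alpha$ is non-degenerate or $TT^*=I$.
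\end{defn}

A tower has $TT^*=I$ exactly when each $U_j$ maps onto $\ol{\ran\Delta_j}$. It will sometimes be convenient to start a chain at level $-1$.

\begin{thm}\label{T:left}
Let $2\le n<\infty$, and let $\alpha$ be an endomorphism of $\fA_n$ which is not an automorphism. Then every admissible tower extends to a $*$-representation of $\cenv(\fA_n\times_\alpha\bZ^+)$, and one of these representations is faithful. Thus for every $*$-polynomial $p$,
\[ \|p(t,k)\|=\max\{\|p(T,K)\|:(T,K)\text{ is an admissible tower}\}. \]
\end{thm}

The proof takes several lemmas. The first explains the special role of automorphisms.

\begin{lem}\label{L:coiso}
If $BB^*=1$ in $\O_n$, then $\alpha$ is an automorphism or a boundary evaluation.
\end{lem}

\begin{proof}
The map $z\mapsto B(z)$ on scalar rows is continuous on the closed ball and holomorphic on the open ball $\bB_n$. A row $z$ of norm one co-extends to a Cuntz family. Compressing the identity $BB^*=1$ then gives $\|B(z)\|=1$.

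Suppose that $B(z)$ is a constant $c$. After multiplying $B$ on the right by a scalar unitary, we may assume that $c=(1,0,\dots,0)$. Then $\langle B_1\xi_\mt,\xi_\mt\rangle=1$, so $B_1\xi_\mt=\xi_\mt$. Since $\xi_\mt$ is separating for $\fA_n$, we get $B_1=I$, and the other $B_i$ vanish.

Otherwise, the maximum principle shows that $z\mapsto B(z)$ is a proper self-map of $\bB_n$. For $n\ge2$, such a map is biholomorphic \cite{Al}. Every biholomorphism of $\bB_n$ is induced by an automorphism of $\fA_n$ \cite{V}, so we may assume that $B(z)=z$. Then $\langle B_i\xi_\mt,\xi_i\rangle=1$, and as before $B_i=L_i$.
\end{proof}

\begin{lem}\label{L:deg}
If $\alpha$ is degenerate, then every maximal covariant pair satisfies $TT^*=I$.
\end{lem}

\begin{proof}
Let $L'$ be a non-trivial $\alpha$-split extension as in \eqref{E:extL}. Then $\sm{z\\Y}$ is a contraction. Suppose that $TT^*\ne I$, and choose a vector $y\ne0$ with $yy^*\le I-TT^*$. The operators $T_i'=\sm{T_i&yz_i\\0&Y_i}$ form a row contraction.

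Telescoping gives $\sum_wT_wyy^*T_w^*\le I$, so $\Pi\xi_w=T_wy$ defines a contraction. The operator $\Pi\oplus I$ intertwines $L'$ with $T'$. Hence the corner of $B_i(T')$ is $\Pi$ times the corner of $B_i(L')$, which is zero. Therefore $(T',K\oplus0)$ is a non-trivial covariant extension of $(T,K)$.
\end{proof}

Let $s$ be the unilateral shift on $\ell^2$. For a covariant pair $\rho=(T,K)$ on $\N$, put $\rho_s=(T\otimes I,K\otimes s)$. If $\chi$ is the character of $\ca(s)$ with $\chi(s)=1$, then the $*$-homomorphism $\id\otimes\chi$ carries $\rho_s$ to $\rho$. If $K$ is an isometry, then $\rho_s$ is unitarily equivalent to a chain, since every extension has the form \eqref{E:ext}.

\begin{lem}\label{L:norm}
For every covariant pair $\rho=(T,K)$, the pair $\rho_s$ co-extends to a tower. If $TT^*=I$, the row of the tower may be taken co-isometric.
\end{lem}

\begin{proof}
We construct the levels together with co-isometries $Q_j:\H_j\to\N$ intertwining $T^{[j]}$ with $T$. Start with $Q_{-1}=0$. The contraction $KQ_{j-1}$ intertwines $B(T^{[j-1]})$ with $T$. Lemma~\ref{L:factor} provides a tight extension $T^{[j]}$, co-isometric if $T$ is, and $Q_j$ with $Q_j|_{\H_{j-1}}=KQ_{j-1}$. The co-isometry $\bigoplus_jQ_j$ intertwines the tower with $\rho_s$.
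\end{proof}

It remains to show that admissible towers extend to $\fE$. Let $(T,K)$ be a covariant pair on $\H$ with $K$ isometric. Let $\Psi:\fE\to\B(\H)$ be a u.c.p.\ extension of it. Write $(\tilde T,\tilde K)$ for the image of $(t,k)$ in a Stinespring representation of $\Psi$. This is a dilation of $(T,K)$, and $\tilde K|_\H=K$. Consider the identities
\[
 \text{(a) }\ \Psi(t^*t)=T^*T,\qquad
 \text{(b) }\ \Psi(kk^*)=KK^*,\qquad
 \text{(c) }\ \Psi(tt^*)=TT^* .
\]
They say that $\H$ is invariant for the $\tilde T_i$, for $\tilde K^*$, and for the $\tilde T_i^*$, respectively. If all three hold, then $\Psi$ is a $*$-representation. Note that (c) is automatic when $TT^*=I$. We say that a pair \textit{admits} some of these identities if a single $\Psi$ satisfies them.

\begin{lem}\label{L:a}
Every u.c.p.\ extension of a tower satisfies \textup{(a)}.
\end{lem}

\begin{proof}
Suppose that level $j-1$ is invariant for $\tilde T$. For $h\in\H_{j-1}^n$,
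\[ \tilde TK^{(n)}h=\tilde KB(\tilde T)h=KB(T)h\in\H . \]
So $X=P_\H^\perp\tilde T|_{\H_j^n}$ vanishes on $K^{(n)}\H_{j-1}^n$. Since $\tilde T$ is a contraction, $\|Xx\|\le\|D_{T^{[j]}}x\|$ for all $x$. Lemma~\ref{L:tight} gives $X=0$, and the result follows by induction.
\end{proof}

The other two identities will be obtained in the limit. Let $\rho=(T,K)$ and $\rho_m=(T_m,K_m)$ be chains, where each space $\G_j$ of $\rho$ is contained in the corresponding space of $\rho_m$. Then $\H$ reduces $K_m$ and $K_m|_\H=K$. Write $\rho_m\to\rho$ if the entries of $T_m$ and their adjoints converge to those of $T$ pointwise on $\H$. It is enough to check this on each level.

Two observations will produce such convergence. The row $T^{[j]}$ depends norm continuously on $U_0,\dots,U_j$. Also, a direct sum of two sequences $(\G_j,U_j)$ yields the direct sum of their chains.

\begin{lem}\label{L:limit}
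Let $\rho_m\to\rho$, and let $\Psi_m$ be u.c.p.\ extensions of $\rho_m$. Suppose that certain of \textup{(a), (b), (c)} hold for $\Psi_m$ after compression to any given finite sum of levels of $\H$, once $m$ is large. Then $\rho$ admits those identities.
\end{lem}

\begin{proof}
For every $*$-polynomial $p$, we have $p(T_m,K_m)x\to p(T,K)x$ for $x\in\H$. Hence any point-weak$*$ cluster point of the maps $P_\H\Psi_m(\cdot)|_\H$ extends $\rho$ and satisfies the identities.
\end{proof}

The idea of the next proof is to link $\ker K^*$ to a Cuntz family, which no dilation can disturb.

\begin{lem}\label{L:b}
If $BB^*\ne1$ in $\O_n$, then every chain admits \textup{(b)}.
\end{lem}

\begin{proof}
Let $S$ be a Cuntz family on $\L$, and put $D=D_{B(S)^*}\ne0$. Taking $S$ of large multiplicity, we find isometries $J_j:\G_j\to\L$ with $\ran J_j\subset\ran D$. Let $\L_j$ be copies of $\L$, and let $\G_j^\flat=\{g^\flat:g\in\G_j\}$ be a copy of $\G_j$. Regard $J_j$ as a map into $\L_{j-1}$.

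Define a new chain $(T',K')$ starting with $\G'_{-1}=\L_{-1}$ and $U'_{-1}=S$. For $j\ge0$, put $\G_j'=\G_j\oplus\G_j^\flat\oplus\L_j$ and
\[
 U_j^\circ(x\oplus y^\flat\oplus l)=U_jx\oplus J_jy_1\oplus Sl\ \in\ \H_j\oplus\L_{j-1}\oplus\L_j ,
\]
for $x,y\in\G_j^n$ and $l\in\L_j^n$. This is a contraction. Let $u_\theta$ be the rotation of $(e_1\otimes\G_j^\flat)\oplus(e_2\otimes\G_j)$ with
\[ u_\theta(e_1\otimes g^\flat)=\cos\theta\,(e_1\otimes g^\flat)+\sin\theta\,(e_2\otimes g), \]
extended by the identity to $\bC^n\otimes\G_j'$. Put $U_j'=U_j^\circ u_\theta^*$. At $\theta=0$ the given chain is a direct summand, so the new chains converge to it as $\theta\to0$. For every $\theta$, the space $\L_j$ at level $j$ reduces $T'$, and $T'$ acts there as $S$.

Fix $0<\theta<\pi/2$, and let $(\tilde T,\tilde K)$ be any dilation of $(T',K')$. Given $g\in\G_j$ at level $j$, choose $h\in\L_{j-1}$ at level $j-1$ with $Dh=J_jg$. Then
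\[ T'^*K'h=K'^{(n)}B(S)^*h+\cos\theta\,(e_1\otimes g^\flat)+\sin\theta\,(e_2\otimes g). \]
The square of the norm of this vector is $\|B(S)^*h\|^2+\|Dh\|^2=\|h\|^2$. Since $\tilde T$ is a contraction, it follows that $\tilde T^*K'h=T'^*K'h$. Take the second coordinate and apply $\tilde K^*$. Covariance gives
\[ B_2(\tilde T)^*h=\tilde K^*\tilde T_2^*K'h=B_2(S)^*h+\sin\theta\,\tilde K^*g . \]
As $S$ is unitary, $\L_{j-1}$ reduces $\tilde T$. So the left side equals $B_2(S)^*h$, and $\tilde K^*g=0$. Thus $\tilde K^*$ agrees with $K^*$ on $\ker K^*$. It also agrees with $K^*$ on $\ran K$. Hence (b) holds after compression to $\H$, and Lemma~\ref{L:limit} applies.
\end{proof}

For (c), we rotate the range of $I-TT^*$ slightly into a copy of Fock space, where non-degeneracy can be used.

\begin{lem}\label{L:c}
If $\alpha$ is non-degenerate and is not an automorphism, then every tower admits \textup{(b)} and \textup{(c)}.
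\end{lem}

\begin{proof}
Fix $N\ge1$ and $0<\theta<\pi/2$. We define a chain $(T',K')$ recursively. For $j\le N$, put
\[ \M_j=\H'_{j-1}\oplus\G_j,\qquad \R_j=\M_j\ominus\ran U_j . \]
For $j<N$, extend $L\otimes I$ on $\F\otimes\R_j$ to a Cuntz family $S^{[j]}$ on a space $\L_j$. Let $u_\theta$ be the rotation of $\R_j\oplus(\xi_\mt\otimes\R_j)$ with
\[ u_\theta r=\cos\theta\,r+\sin\theta\,(\xi_\mt\otimes r), \]
extended by the identity to $\M_j\oplus\L_j$. Put $\G_j'=\G_j\oplus\L_j$ and $U_j'=u_\theta(U_j\oplus S^{[j]})$.

For $j=N$, choose a space $\L_N$ large enough to admit a unitary $W:\L_N^n\to\R_N\oplus\L_N$. Put $\G_N'=\G_N\oplus\L_N$ and $U_N'=U_N\oplus W$. Then $T'^{[N]}$ is a co-isometry. For $j>N$, keep $\G_j$ and $U_j$. Level $j$ does not depend on $N$ once $N>j$. So these chains converge to the given tower as $\theta\to0$ and $N\to\infty$.

\smallskip
\textit{Claim. For $j<N$, every $\alpha$-split extension of $T'^{[j]}$ is trivial.}

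The rotation fixes $\ran U_j$ and $(\F\ominus\bC\xi_\mt)\otimes\R_j$. Hence $\M_j$ and $\F\otimes\R_j$ are invariant for $T'^{[j]}$, which acts on the latter as $L\otimes I$. The map $U_j'$ is an isometry with cokernel $u_\theta\R_j$. So \eqref{E:def} gives $I-T'^{[j]}T'^{[j]*}=\Lambda\Lambda^*$, where
\[ \Lambda r=\cos\theta\,\Delta_j'r+\sin\theta\,(\xi_\mt\otimes r)\in\M_j\oplus(\F\otimes\R_j),\qquad r\in\R_j . \]
Let $\sm{T'^{[j]}&X\\0&Y}$ be an $\alpha$-split extension on $\H_j'\oplus\K$. Then $XX^*\le\Lambda\Lambda^*$, so $\ran X\subset\ran\Lambda$. For any unit vector $r\in\R_j$, the subspaces
\[ \M_j\oplus\big(\F\otimes(\R_j\ominus\bC r)\big)\ \subset\ \M_j\oplus(\F\otimes\R_j)\oplus\K \]
are therefore invariant. The compression to their difference $(\F\otimes r)\oplus\K$ is an $\alpha$-split extension of $L$. By non-degeneracy, $P_{\F\otimes r}X=0$. Thus $P_{\F\otimes\R_j}X=0$. This projection is injective on $\ran\Lambda$, so $X=0$, proving the claim.

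\smallskip
Boundary evaluations are degenerate, so $BB^*\ne1$ by Lemma~\ref{L:coiso}. By Lemma~\ref{L:b}, the chain $(T',K')$ has a u.c.p.\ extension satisfying (b). Let $(\tilde T,\tilde K)$ be the associated dilation. We show by downward induction that $\H_j'$ is co-invariant for $\tilde T$ when $j\le N$. This holds for $j=N$ because $T'^{[N]}$ is a co-isometry. If it holds for $j+1$, then for $h\in\H_j'$,
\[ B_i(\tilde T)^*h=\tilde K^*\tilde T_i^*K'h\in\tilde K^*\H'_{j+1}=\H_j' . \]
Compress $\tilde T$ to the smallest co-invariant subspace containing the semi-invariant subspace $\H_j'$. This yields an extension of $T'^{[j]}$, and we have just shown that it is $\alpha$-split. By the claim it is trivial, so $\H_j'$ is co-invariant for $\tilde T$.

Thus (b) and (c) hold on the levels $j\le N$. Now apply Lemma~\ref{L:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:left}]
Consider an admissible tower. By Lemma~\ref{L:a}, it extends to a $*$-representation as soon as it admits (b) and (c). If $\alpha$ is non-degenerate, this is Lemma~\ref{L:c}. If $\alpha$ is degenerate, then (c) is automatic. Lemmas~\ref{L:coiso} and \ref{L:b} then give (b), unless $\alpha$ is a boundary evaluation.

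In that last case, $B=c$ is scalar and $\Delta_j=0\oplus I_{\G_j}$. So $T$ acts on each $\G_j$ as a Cuntz family. Choose a unit vector $\zeta\in\bC^n$ with $\sum\zeta_ic_i=0$, and put $V=\sum\zeta_i\tilde T_i$. Then $V\tilde K=0$, and the contraction $V$ is isometric on $\G_j$. For $g\in\G_j$ we get $\tilde K^*g=\tilde K^*V^*Vg=0$, which gives (b).

Finally, let $\rho$ be a completely isometric maximal representation of $\fA_n\times_\alpha\bZ^+$. Then $\rho_s$ is also completely isometric. By Lemmas~\ref{L:deg} and \ref{L:norm}, it co-extends to an admissible tower. The resulting $*$-representation of $\fE$ is completely isometric on the semicrossed product, and hence is faithful.
\end{proof}

\section{The C*-envelope of $\A\times^r_\alpha\bZ^+$}

Now let $\alpha$ be an endomorphism of an arbitrary tensor algebra $\A=\T_E^+$. Represent $\T_E$ faithfully on $\H$, and let $\sigma$ be a $*$-representation of $\T_E$ which co-extends $\alpha:\A\to\B(\H)$. The map $\Phi=P_\H\sigma(\cdot)|_\H$ satisfies
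\[ \Phi(ab^*)=\alpha(a)\alpha(b)^*\quad\text{for } a,b\in\A . \]
So it is a u.c.p.\ map of $\T_E$ into itself. For $\fA_n$, it is Popescu's Poisson transform \cite{Pop2} at $B$.

Let $\fI_\alpha$ be the largest $\Phi$-invariant ideal of $\T_E$ contained in the kernel of the quotient map $q:\T_E\to\O_E$. It exists because closed sums of invariant ideals are invariant. Put $\fD_\alpha=\T_E/\fI_\alpha$, and write $\Phi$ also for the induced map on $\fD_\alpha$.

For a u.c.p.\ map $\Phi$ on a C*-algebra $\fD$, let $\T(\fD,\Phi)$ be the universal C*-algebra generated by $\fD$ and an isometry $v$ with $v^*xv=\Phi(x)$. It is the Toeplitz algebra of the GNS correspondence $E_\Phi=\ol{\operatorname{span}}\,\fD v\fD$. Let $\O(\fD,\Phi)$ be the Cuntz--Pimsner algebra of $E_\Phi$. This is Kwa\'sniewski's crossed product of $\fD$ by $\Phi$ \cite{Kw}.

Given a $*$-representation $\sigma_0$ of $\fD$ on $\H_0$, let $\sigma_{j+1}$ on $\H_{j+1}$ be the minimal Stinespring representation of $\sigma_j\Phi$. The Stinespring isometries $\H_j\to\H_{j+1}$ combine to an isometry $V$ on $\bigoplus\H_j$. The pair $(\bigoplus\sigma_j,V)$ is the Fock representation of $\T(\fD,\Phi)$ induced by $\sigma_0$. It is faithful when $\sigma_0$ is \cite{Kat}.

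\begin{thm}\label{T:right}
For every endomorphism $\alpha$ of a tensor algebra $\A$,
\[ \cenv(\A\times^r_\alpha\bZ^+)\simeq\O(\fD_\alpha,\Phi), \]
by an isomorphism which is canonical on $\A$ and sends $k$ to $v^*$.
\end{thm}

The comparison of Fock representations and the gauge argument below are modelled on those used for $*$-endomorphisms in \cite{KaK}.

\begin{proof}
In $\T(\T_E,\Phi)$, the element $x=a^*v-v\alpha(a)^*$ satisfies
\[ x^*x=\Phi(aa^*)-\Phi(a)\alpha(a)^*-\alpha(a)\Phi(a^*)+\alpha(a)\alpha(a)^*=0 . \]
So $(\id,v^*)$ is right covariant. Conversely, a right covariant pair with $\pi$ isometric and $KK^*=I$ satisfies $K\pi(ab^*)K^*=\pi(\Phi(ab^*))$. Hence it defines a $*$-representation of $\T(\T_E,\Phi)$. By Theorem~\ref{T:dil}(ii), $\A\times^r_\alpha\bZ^+$ embeds completely isometrically in $\T(\T_E,\Phi)$.

Next we pass to $\fD_\alpha$. Let $\sigma_0$ be a faithful $*$-representation of $\T_E$. Dilate $\sigma_0|_\A$ to a $*$-representation $\sigma_0'$ of $\T_E$ that factors through $\O_E$. Since $\sigma_0|_\A$ is isometric, this dilation is an extension. Form the two Fock representations.

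We construct isometries $W_j:\H_j\to\H_j'$ intertwining the actions of $\A$, starting with the inclusion $W_0$. Since $b^*v=v\alpha(b)^*$ for $b\in\A$, the vectors $\sigma_{j+1}(a)Vh$, with $a\in\A$ and $h\in\H_j$, span $\H_{j+1}$. Put
\[ W_{j+1}\sigma_{j+1}(a)Vh=\sigma'_{j+1}(a)V'W_jh . \]
This preserves inner products, because $\Phi(b^*a)\in\ol{\A+\A^*}$ and $W_j^*\sigma_j'(\cdot)W_j=\sigma_j$ on that space. It clearly intertwines the actions of $\A$. Moreover,
\[ V'^*W_{j+1}\sigma_{j+1}(a)Vh=\sigma_j'(\alpha(a))W_jh=W_jV^*\sigma_{j+1}(a)Vh , \]
and $V^*$ and $V'^*$ both vanish at level zero. So on $\A\times^r_\alpha\bZ^+$, the second Fock representation is an extension of the first. Hence it is completely isometric there.

The representation $\sigma_0'$ annihilates $\fI_\alpha$. If $\sigma_j'$ does, then so does $\sigma'_{j+1}$, since $\Phi(y^*x^*xy)\in\fI_\alpha$ for $x\in\fI_\alpha$ and $y\in\T_E$. Thus the second Fock representation factors through $\T(\fD_\alpha,\Phi)$. It follows that $\A\times^r_\alpha\bZ^+$ embeds completely isometrically in that algebra. Its adjoint lies in the tensor algebra of $E_\Phi$. By \cite{KK}, it therefore embeds completely isometrically in $\O(\fD_\alpha,\Phi)$, which it generates.

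Let $\fJ$ be its Shilov ideal there. The gauge action preserves the semicrossed product, so it preserves $\fJ$. The ideal $\fJ\cap\fD_\alpha$ is invariant under $\Phi=v^*(\cdot)v$. Its preimage in $\T_E$ is a boundary ideal for $\A$, and so lies in $\ker q$. By the maximality of $\fI_\alpha$, we get $\fJ\cap\fD_\alpha=0$. The gauge invariant uniqueness theorem \cite{Kat} says that a gauge invariant ideal of a Cuntz--Pimsner algebra meeting the coefficient algebra trivially is zero. So $\fJ=0$.
\end{proof}

An automorphism $\alpha$ extends to $\O_E$, and then $q\Phi=\alpha q$. In that case $\fD_\alpha=\O_E$ and $\O(\fD_\alpha,\Phi)=\O_E\times_\alpha\bZ$. This recovers the theorems of \cite{DK1,KaK,DK2} on automorphisms of tensor algebras, including the case left out of Theorem~\ref{T:left}.

\section{Concrete Descriptions of the C*-envelopes}

We first convert Theorem~\ref{T:left} into generators and relations. Let $\fU_\alpha$ be the universal C*-algebra generated by a row contraction $t$ and an isometry $k$ with $t_ik=kB_i(t)$, subject also to $tt^*=1$ when $\alpha$ is degenerate.

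\begin{thm}\label{T:pres}
Let $2\le n<\infty$, and suppose that $\alpha$ is not an automorphism. Put $\fE=\cenv(\fA_n\times_\alpha\bZ^+)$ and $\delta=I-t^*t$.
\begin{itemize}
\item[(i)] If $B$ is a row isometry, then $\fE$ is the quotient of $\fU_\alpha$ by the relation $\delta=0$.
\item[(ii)] If $1$ is a limit point of the spectrum of $BB^*$ in $\O_n$, then $\fE=\fU_\alpha$.
\item[(iii)] If $\|B\|<1$, then $\fE$ is the quotient of $\fU_\alpha$ by the relation
\[ \delta=\delta k^{(n)}\big(I-B(t)^*B(t)\big)^{-1}k^{(n)*}\delta . \]
\end{itemize}
\end{thm}

\begin{proof}
In each case we show that admissible towers satisfy the relations, and that any pair $\rho=(T,K)$ satisfying the relations extends to a $*$-representation of $\fE$. For the second point it suffices to extend the chain $\rho_s$, since we may then compose with $\id\otimes\chi$.

(i) Here $B(T)$ is a row isometry whenever $T$ is. By Lemma~\ref{L:tight} and induction, the towers are exactly the chains whose row is isometric. Both points follow from Theorem~\ref{T:left}.

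(ii) The first point is clear. Let $(\G_j,U_j)$ be the data of $\rho_s$, and fix $\varepsilon>0$. Take a Cuntz family $S$ of large multiplicity on $\L$, with copies $\L_j$. By hypothesis, there are isometries $J_j$ from $\G_j^n$ into the spectral subspace of $D_{B(S)^*}$ in $\L_{j-1}$ for the interval $(0,\varepsilon)$. Put $\G'_{-1}=\L_{-1}$ and $U'_{-1}=S$. For $j\ge0$, put
\[ \G_j'=\G_j\oplus\L_j,\qquad U_j'=\big(P_jU_j+J_jD_{P_jU_j}\big)\oplus S , \]
where $P_j$ is the projection onto $\ol{\ran\Delta_j'}$.

The spaces $\L_{j-1}$ and $\L_j$ reduce $\Delta_j'$ and are orthogonal to $\ran U_j$. So $U_j'$ is an isometry into $\ol{\ran\Delta_j'}$, and we obtain a tower. Also $\|\Delta_j'U_j'-\Delta_j'(U_j\oplus S)\|\le\varepsilon$. By induction on the level, these towers converge to $\rho_s$ as $\varepsilon\to0$.

By Lemmas~\ref{L:a}, \ref{L:b} and \ref{L:c}, they admit (a) and (b), together with (c) if $\alpha$ is non-degenerate. By Lemma~\ref{L:limit}, so does $\rho_s$. In the degenerate case, (c) is automatic for $\rho_s$.

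(iii) Put $Z=D_TK^{(n)}$. Then $Z^*Z=I-B(T)^*B(T)$ is invertible, and $Z(Z^*Z)^{-1}Z^*$ is the projection onto $\ran Z$. So the relation says that $\ran Z=\ol{\ran D_T}$. Towers satisfy this by Lemma~\ref{L:tight}.

Now let $\rho$ satisfy the relations on $\H$. By Lemma~\ref{L:norm} and Theorem~\ref{T:left}, $\rho_s$ co-extends to a $*$-representation of $\fE$, so it admits (b) and (c). Slicing by a state of $\B(\ell^2)$ that extends $\chi$, we see that $\rho$ does too. The associated dilation has the form
\[ \tilde T=\begin{bmatrix}T&0\\X&Y\end{bmatrix},\qquad\tilde K=K\oplus W , \]
and we must show that $X=0$.

The minimal isometric co-extension $\hat T$ of $T$ has entries $\hat Xh=\xi_\mt\otimes D_Th$ and $\hat Y=L\otimes I$. It is a summand of an isometric co-extension of $\tilde T$. Projecting onto the space of $\tilde T$ gives a contraction $I\oplus\Gamma$ intertwining $\hat T$ with $\tilde T$. Thus for finite sums,
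\begin{equation}\label{E:gram}
 \Big\|\sum_wY_wXh_w\Big\|^2=\Big\|\Gamma\sum_w\xi_w\otimes D_Th_w\Big\|^2\le\sum_w\|D_Th_w\|^2 .
\end{equation}
This inequality is valid for any co-extension of any row contraction.

Let $X_B$ be the corner of $B(\hat T)$. Then $\Gamma X_B$ is the corner of $B(\tilde T)$. Covariance gives $XK^{(n)}=W\Gamma X_B$ and $Y_iW\Gamma=W\Gamma B_i(\hat Y)$. Choose $r$ with $\|B\|<r<1$. Conjugating $B(\hat T)$ by $I\oplus r^{-1}I$ gives a row contraction which co-extends $B(T)$ and has corner $r^{-1}X_B$. Applying \eqref{E:gram} to it, we find
\[
 \Big\|\Gamma\sum_w\xi_w\otimes Zh_w\Big\|^2=\Big\|W\Gamma\sum_wB(\hat Y)_wX_Bh_w\Big\|^2\le r^2\|\Gamma\|^2\sum_w\|Zh_w\|^2 .
\]
Since $\ran Z=\ol{\ran D_T}$, this gives $\|\Gamma\|\le r\|\Gamma\|$. Hence $\Gamma=0$ and $X=0$.
\end{proof}

\begin{eg}
Let $n\ge2$ and $\alpha(L_i)=L_i^2$. By Example~\ref{Ex:nondeg}, the envelope is the universal C*-algebra generated by a row isometry $t$ and an isometry $k$ with $t_ik=kt_i^2$. Towers with $U_0=L$ show that $tt^*\ne1$, so $\ca(t)=\E_n$. In particular, some covariant pairs have no covariant dilation of Cuntz type.
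\end{eg}

The next result shows that the conclusion of \cite{DK1} characterizes automorphisms, and that it usually fails in a strong way.

\begin{cor}
Let $2\le n<\infty$. The generator $k$ of $\fE$ is unitary if and only if $\alpha$ is an automorphism. The algebra $\fE$ is nuclear if $\alpha$ is an automorphism or a boundary evaluation. In all other cases it is not exact.
\end{cor}

\begin{proof}
For automorphisms, $\fE=\O_n\times_\alpha\bZ$. Otherwise $k$ is a proper isometry in every non-zero tower. For evaluation at a boundary point $c$, put $e=1-kk^*$. The admissible towers show that $t_i=c_ikk^*+t_ie$, where the $t_ie$ form a Cuntz family in $e\fE e$. So the ideal generated by $e$ is $\O_n\otimes\fK$, and the quotient is commutative. Hence $\fE$ is nuclear.

In the remaining cases, let $S$ be a Cuntz family of infinite multiplicity on a separable space $\G_0$. By Lemma~\ref{L:coiso}, $D=D_{B(S)^*}$ is bounded below on an infinite dimensional spectral subspace $\D_0$ of $\D=\ol{\ran D}$. Take any $A\in\B(\D)$ with $\|A\|\le1$. Put $\G_1=\D\oplus\D\oplus\D$, and define an isometry $V:\D\to\G_1^n$ by
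\[ V_1h=2^{-1/2}(h,0,0),\quad V_2h=2^{-1/2}(Ah,D_Ah,0),\quad V_i=0\ \text{ for } i>2 . \]
Extend $V$ to a unitary $U_1^*:\D\oplus\G_1\to\G_1^n$. Continue $U_0=S$ and $U_1$ to a tower with $TT^*=I$.

In this representation of $\fE$, level zero reduces the element
\[ x=k^*t_1t_2^*k-B_1(t)B_2(t)^* , \]
which acts there as $DV_1^*V_2D=\frac12DAD$. By choosing $A$, we can make this a non-zero multiple of any given operator on $\D_0$. So every singly generated C*-algebra is a quotient of $\ca(x)$. These include the non-exact algebra $M_m(\ca(\mathbb F_2))$ for large $m$ \cite{OZ}. Exactness passes to subalgebras and, by Kirchberg's theorem, to quotients \cite{BO}. Therefore $\fE$ is not exact.
\end{proof}

The right covariance relation behaves quite differently.

\begin{cor}\label{C:right}
Let $1\le n<\infty$.
\begin{itemize}
\item[(i)] If $\|B\|<1$, then $\cenv(\fA_n\times^r_\alpha\bZ^+)\simeq\O_{n+1}$.
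\item[(ii)] If $1$ is a limit point of the spectrum of $BB^*$ in $\O_n$, then this envelope is the universal C*-algebra generated by a row isometry $t$ and a co-isometry $k$ with $kt_i=B_i(t)k$.
\end{itemize}
\end{cor}

\begin{proof}
Every non-zero ideal of $\E_n$ contains $p=I-LL^*$. In both cases $d=\Phi(p)=I-BB^*$ is not compact. So $\fI_\alpha=0$, and $\E_n$ acts faithfully on $E_\Phi$. Hence the Cuntz--Pimsner relations are imposed on the ideal of elements that act compactly. Since $pL_i=0$ and $L_i^*v=vB_i^*$, we have
\[ pE_\Phi=\ol{pv\E_n}\simeq\ol{d^{1/2}\E_n}. \]

In case (i), $w=pvd^{-1/2}$ is an isometry, and $p$ acts on $E_\Phi$ as the rank one projection onto $w\E_n$. So $p=ww^*$ in $\O(\E_n,\Phi)$, and $L_1,\dots,L_n,w$ is a Cuntz family. Moreover,
\[ v=\sum_iL_ivB_i^*+wd^{1/2}. \]
The map $y\mapsto\sum_iL_iyB_i^*$ has norm at most $\|B\|<1$. Iterating, we find that $v\in\ca(L_1,\dots,L_n,w)$. So this Cuntz family generates the envelope.

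In case (ii), the compact operators on $pE_\Phi$ form the algebra $\ol{d\E_nd}$. It has no unit, because $0$ is a limit point of the spectrum of $d$. So $p$ does not act compactly, and hence no non-zero element does. Thus $\O(\E_n,\Phi)=\T(\E_n,\Phi)$. The first paragraph of the proof of Theorem~\ref{T:right} gives the stated universal property.
\end{proof}

For $n=1$ and $B=qL$, the change of generators in (i) is due to Jorgensen, Proskurin and Samoilenko \cite{JPS}.

We finish with the disc algebra. Finite Blaschke products, including the unimodular constants, were treated in \cite{DK3}. The following covers every other symbol.

\begin{cor}
Let $\alpha(f)=f\circ b$, where $b\in\AD$, $\|b\|\le1$, and $b$ is not a finite Blaschke product. If $\|b\|<1$, then $\cenv(\AD\times_\alpha\bZ^+)\simeq\O_2$. If $\|b\|=1$, then this envelope is the universal C*-algebra generated by a co-isometry $t$ and an isometry $k$ with $tk=kb(t)$.
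\end{cor}

\begin{proof}
The map $(T,K)\mapsto(T^*,K^*)$ is a bijection from the covariant pairs for $b$ to the right covariant pairs for $\tilde b(z)=\ol{b(\bar z)}$. So the two universal algebras are adjoints of each other and have the same C*-envelope. If $\|b\|=1$, the range of $|\tilde b|^2$ on the circle is an interval of positive length containing $1$. Now apply Corollary~\ref{C:right} with $n=1$.
\end{proof}

\end{document}
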